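# A short proof of the modulation group theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getz et al. proved that the modulation group of an even-dimensional quadric cone is the image of an orthogonal similitude group under the minimal representation. We give a short proof, valid over every local field of characteristic not 2, which also constructs the representation. Beyond basic Fourier analysis it uses only the Fourier transform of a Gaussian. We also prove their companion theorem for vector spaces and identify the subgroup of the metaplectic group that occurs in it.

## 1. Statement and background

Let $F$ be a local field of characteristic not 2, with normalized absolute value $|\cdot|$ and nontrivial additive character $\psi$. Let $(V,Q)$ be a nondegenerate isotropic quadratic space of dimension $2n\ge4$, and put $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. Haar measures are self-dual. The cone $C=\{\xi\ne0:Q(\xi)=0\}$ carries the measure $\mu=|d\xi/dQ|$.

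Let $\chi$ be the quadratic character of $F^\times$ attached to the signed determinant $(-1)^n\det V$. It is trivial if $V$ is split. (The determinant in [G, §7.2] must be read with this sign, as in its source [GK].)

Give $W=F\oplus V\oplus F$ the form $(\alpha,x,\beta)\mapsto\alpha\beta+Q(x)$. The groups $G=\mathrm{GO}(W)$ and $G_1=\mathrm O(W)$ act on the right, and $\nu$ denotes the multiplier of a similitude. For $v\in V$, $a\in F^\times$ and $h\in\mathrm{GO}(V)$, define
$$
\begin{aligned}
(\alpha,x,\beta)\,u(v)&=(\alpha,\ x+\alpha v,\ \beta-\langle x,v\rangle-\alpha Q(v)),\\
(\alpha,x,\beta)\,m(a,h)&=(a\nu(h)\alpha,\ xh,\ a^{-1}\beta),\\
(\alpha,x,\beta)\,w&=(\beta,x,\alpha).
\end{aligned}
$$
The products $u(v)m(a,h)$ form a group $P$, which acts unitarily on $L^2(C)$ by
$$
\rho\big(u(v)m(a,h)\big)f(\xi)=\psi(\langle v,\xi\rangle)\,\chi(a)\,|a^2\nu(h)|^{(n-1)/2}f(a\xi h).
$$
Its image $\rho(P)$ is the ($\chi$-twisted) *small modulation group* of [G]. Put $P_1=P\cap G_1$.

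**Theorem A.**

1. *The representation $\rho|_{P_1}$ has exactly one extension to a homomorphism $\tau:G_1\to\mathrm U(L^2(C))$.*
2. *There is a continuous unitary representation $\pi$ of $G$ extending both $\tau$ and $\rho$.*
3. *The modulation group $\Psi_C:=\langle\tau(w),\rho(P)\rangle$ equals $\pi(G)$.*

In [G], the minimal representation is an extension of $\rho|_{P_1}$ taken from the literature, and the Fourier transform of the cone is its value at $w$. By uniqueness these are our $\tau$ and $\tau(w)$. So Theorem A contains [G, Theorem 1.3] and the more general version in [G, §7.2]. The companion result [G, Theorem 1.2] is contained in Theorem B of §5.

### Previous work

The proof in [G] covers $F=\mathbb R$, and quasi-split $V$ of dimension at least 6 over a $p$-adic field. It has three inputs.

- **The existence of $\tau$.** Over $\mathbb R$ this is due to Kobayashi and Ørsted [KØ]; see also [KM]. Over $p$-adic fields it is due to Savin in the split case (see [SW]) and to Gurevich and Kazhdan [GK] in the quasi-split case. These proofs use degenerate principal series and their intertwining operators.
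- **An integral formula for $\tau(w)$** in terms of the Radon transform. This is a main result of [KM] and [GK], and [G] uses it to extend $\tau$ to similitudes.
- **A generation theorem of Borel and Tits.**

Over $\mathbb C$, which [G] excludes, an $L^2$-model is constructed with Bessel operators in [HKM]. Hsu [H] gives a recent account for split forms, including a comparison with the theta lift.

### What is new

Sections 2 and 3 deduce the theorem from the existence of $\tau$ alone. A Schur's lemma argument replaces the integral formula, and a one-line identity replaces the Borel–Tits theorem.

Section 4 then proves existence directly. We write the $L^2(C)$-norm as a limit of compactly supported integrals, and its conformal invariance becomes a change of variables. No intertwining operators, analytic continuation, special functions or case distinctions on $F$ are needed. The same proof therefore covers $F=\mathbb C$, odd characteristic, and the $p$-adic forms omitted in [G].

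Some underlying ideas are known. Transporting the conformal action on $V$ to the cone by the Fourier transform is the approach of [KØ]; see also [GK] and [S]. The irreducibility of minimal representations on small subgroups goes back to Kazhdan and Savin [KS]. Lemma 3 is classical [W2], and we include its proof.

## 2. The conformal action

Put $\iota(x)=(1,x,-Q(x))$, $e_\infty=(0,0,1)$ and $\ell=Fe_\infty$. The isotropic lines not orthogonal to $\ell$ are the lines
$$F\iota(x)=\ell\,w\,u(x),\qquad x\in V.$$
It follows that $P$ is the stabilizer of $\ell$. Indeed, if $g$ fixes $\ell$, then $F\iota(0)g=F\iota(v)$ for some $v$. So $gu(-v)$ preserves $\ell$, $F\iota(0)$ and their orthogonal complement $V$, and is therefore some $m(a,h)$.

For $g\in G$, let $j(x,g)$ be the first coordinate of $\iota(x)g$. It is a nonzero polynomial in $x$, because the $\iota(x)$ span $W$. So $\Omega_g=\{x:j(x,g)\ne0\}$ is open with null complement. For $x\in\Omega_g$, define $x^g\in V$ by
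$$\iota(x)g=j(x,g)\,\iota(x^g).$$
Wherever the terms are defined,
$$j(x,gg')=j(x,g)\,j(x^g,g'),\qquad x^{gg'}=(x^g)^{g'}.\tag{1}$$
In particular, $x\mapsto x^g$ is an analytic isomorphism $\Omega_g\to\Omega_{g^{-1}}$.

**Lemma 1.** *If $x\in\Omega_g$, then $g=u(-x)\,w\,p\,w\,u(x^g)$ with $p\in P$. Hence $G=\langle P,w\rangle$, $G_1=\langle P_1,w\rangle$ and $G=PG_1$.*

*Proof.* The element $p=w\,u(x)\,g\,u(-x^g)\,w$ fixes $\ell$, and $\nu(p)=\nu(g)$. ∎

## 3. Uniqueness, similitudes and the modulation group

**Lemma 2.** *Two homomorphisms $\tau,\tau':G_1\to\mathrm U(L^2(C))$ that extend $\rho|_{P_1}$ are equal.*

*Proof.* Choose isotropic $e,e'\in V$ with $\langle e,e'\rangle=1$, and let $V_0$ be their orthogonal complement in $V$. Let $B\subset P_1$ be the subgroup stabilizing both $\ell$ and $Fe$. We first show that a bounded operator $A$ commuting with $\rho(B)$ is a scalar.

Outside the null set $\langle\xi,e\rangle=0$, the cone has coordinates
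$$\xi=te'+y-t^{-1}Q(y)e,\qquad (t,y)\in F^\times\times V_0,\qquad d\mu=|t|^{-1}dt\,dy.$$
The elements $u(v)$ with $v\perp e$ lie in $B$, and they act by multiplication by all the characters of $F\times V_0$. These span a weak-\* dense subspace of $L^\infty$. So $A$ commutes with all multiplication operators, and is itself multiplication by a function.

For $v\in V_0$, define $h_v\in\mathrm O(V)$ by the formula for $u(v)$, with $Fe'\oplus V_0\oplus Fe$ in place of $W$. Then $m(a,h_v)$ lies in $B$ and acts on the cone by
$$(t,\ y/t)\longmapsto(at,\ y/t+v).$$
These are all the translations of the group $F^\times\times V_0$. So the function is constant almost everywhere, and $A$ is a scalar.

Now let $\sigma\in G_1$ be the involution that exchanges $e_\infty$ with $e$, exchanges $\iota(0)$ with $e'$, and fixes $V_0$. It normalizes $B$. Hence $\tau(\sigma)^{-1}\tau'(\sigma)$ commutes with $\rho(B)$ and is a scalar. Since $\sigma w\sigma$ fixes $\ell$, it lies in $P_1$, and
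$$\tau'(w)=\tau'(\sigma)\rho(\sigma w\sigma)\tau'(\sigma)^{-1}=\tau(\sigma)\rho(\sigma w\sigma)\tau(\sigma)^{-1}=\tau(w).$$
By Lemma 1, $\tau'=\tau$. ∎

**Proof of Theorem A, given that $\tau$ exists.** Let $p\in P$. The homomorphism $g\mapsto\rho(p)^{-1}\tau(pgp^{-1})\rho(p)$ extends $\rho|_{P_1}$, so it equals $\tau$ by Lemma 2. Therefore
$$\pi(pg)=\rho(p)\tau(g)\qquad(p\in P,\ g\in G_1)$$
is a well-defined homomorphism on $G=PG_1$.

For $g$ near 1 we may take $x=0$ in Lemma 1. Then $p$ and $0^g$ depend continuously on $g$. Since $\rho$ is strongly continuous, so is $\pi$.

Finally, $G=\langle P,w\rangle$ gives $\pi(G)=\langle\rho(P),\tau(w)\rangle=\Psi_C$. ∎

## 4. Existence of $\tau$

Let $\mathcal S(V)$ be the Schwartz–Bruhat space, and put $\hat\varphi(\xi)=\int\varphi(x)\psi(-\langle x,\xi\rangle)\,dx$. Over a non-Archimedean field, "smooth" means locally constant.

We use Weil's Gaussian formula ([W1]; see also [GK, §3.1]). There is a constant $\gamma$ with $|\gamma|=1$ such that, for $\varphi\in\mathcal S(V)$ and $t\in F^\times$,
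$$\int_V\hat\varphi(\xi)\psi(tQ(\xi))\,d\xi=\gamma\,\chi(t)|t|^{-n}\int_V\varphi(x)\psi(-Q(x)/t)\,dx.\tag{2}$$
For the split form $Q(x',x'')=x'\cdot x''$, this is just Fourier inversion in one of the two variables, with $\gamma=1$ and $\chi=1$.

Put
$$\kappa(s)=\gamma\,\chi(s)|s|^{n-2},\qquad J_\varphi(s)=\int_V\varphi(x)\psi(-sQ(x))\,dx.$$
Trivially $|J_\varphi(s)|\le\|\varphi\|_1$, and (2) gives $|J_\varphi(s)|\le|s|^{-n}\|\hat\varphi\|_1$. Hence
$$|\kappa(s)J_\varphi(s)|\le\big(\|\varphi\|_1+\|\hat\varphi\|_1\big)\min(1,|s|^{-2}),\tag{3}$$
and the right side is integrable over $F$.

Fix $\eta\in C_c^\infty(F)$ with $\eta(0)=1$ and with nonnegative Fourier transform.

**Lemma 3.** *For $\varphi\in\mathcal S(V)$,*
$$\int_C\hat\varphi\,d\mu=\int_F\kappa(s)J_\varphi(s)\,ds.$$

*Proof.* By (2) with $t=1/s$, the right side is $L(\hat\varphi)$, where
$$L(\theta)=\int_F\Big(\int_V\theta(\xi)\psi(tQ(\xi))\,d\xi\Big)dt.$$
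By (3), $L$ is a tempered distribution. The functions $\delta_\varepsilon(r)=\int\eta(\varepsilon t)\psi(tr)\,dt$ form a nonnegative approximate identity as $\varepsilon\to0$ in $F^\times$. By dominated convergence and Fubini's theorem,
$$L(\theta)=\lim_{\varepsilon\to0}\int_V\theta(\xi)\,\delta_\varepsilon(Q(\xi))\,d\xi.$$
So $L$ is a positive tempered measure. It equals $\mu$ on $V\setminus\{0\}$, where $Q$ is a submersion. It has no mass at 0, because $L(\theta(a\,\cdot))=|a|^{2-2n}L(\theta)$ and $n>1$. ∎

For $f\in\mathcal S(V)$, put $Rf=\hat f|_C$. We write $\|\cdot\|$ for the norm of $L^2(C)$.

**Lemma 4.** *If $\Omega\subset V$ is open with null complement, then $R\,C_c^\infty(\Omega)$ is dense in $L^2(C)$.*

*Proof.* The function $\varphi(z)=\int f(y+z)\overline{f(y)}\,dy$ has $\hat\varphi=|\hat f|^2$. So Lemma 3 and (3) give
$$\|Rf\|^2\le c\,\big(\|f\|_1^2+\|f\|_2^2\big),$$
with $c$ independent of $f$. Since $C_c^\infty(\Omega)$ is dense in $L^1\cap L^2$, the closure of $R\,C_c^\infty(\Omega)$ contains $R\,\mathcal S(V)=\mathcal S(V)|_C$, which is dense. ∎

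The next lemma is the key point: the cutoff in $s$ may vary from point to point without changing the limit.

**Lemma 5.** *Let $f\in C_c^\infty(V)$, and let $\lambda$ be a polynomial on $V\times V$ with no zero on $\operatorname{supp}f\times\operatorname{supp}f$. For $\varepsilon\in F^\times$, put*
$$E_\varepsilon(f,\lambda)=\iiint\eta\big(\varepsilon s\lambda(x,y)\big)\,\kappa(s)\,\psi(-sQ(x-y))\,f(x)\overline{f(y)}\,dx\,dy\,ds.$$
*Then $E_\varepsilon(f,\lambda)\to\|Rf\|^2$ as $\varepsilon\to0$.*

*Proof.* The integrand is bounded and compactly supported. Put
$$\varphi_r(z)=\int_V\eta\big(r\lambda(y+z,y)\big)\,f(y+z)\overline{f(y)}\,dy.$$
As a function of $(r,z)$ this lies in $C_c^\infty(F\times V)$. So $\|\varphi_r\|_1+\|\hat\varphi_r\|_1$ is bounded independently of $r$. By (3) and dominated convergence,
$$E_\varepsilon(f,\lambda)=\int_F\kappa(s)J_{\varphi_{\varepsilon s}}(s)\,ds\longrightarrow\int_F\kappa(s)J_{\varphi_0}(s)\,ds.$$
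Since $\hat\varphi_0=|\hat f|^2$, the limit is $\|Rf\|^2$ by Lemma 3. ∎

For $g\in G_1$, define $T_g:C_c^\infty(\Omega_{g^{-1}})\to C_c^\infty(\Omega_g)$ by
$$T_gf(x)=\chi(j(x,g))\,|j(x,g)|^{-n-1}f(x^g).$$

**Lemma 6.** *For $f\in C_c^\infty(\Omega_{g^{-1}})$, we have $\|RT_gf\|=\|Rf\|$.*

*Proof.* Write $k=j(x,g)j(y,g)$. Since $\langle\iota(x),\iota(y)\rangle=-Q(x-y)$, we have
$$Q(x^g-y^g)=Q(x-y)/k.$$
Letting $y\to x$ shows that the derivative of $x\mapsto x^g$ is a similitude with multiplier $j(x,g)^{-2}$. Its determinant therefore has absolute value $|j(x,g)|^{-2n}$.

In $E_\varepsilon(T_gf,1)$, substitute $x'=x^g$, $y'=y^g$ and $s'=ks$. Then $s'Q(x'-y')=sQ(x-y)$ and $dx'\,dy'\,ds'=|k|^{1-2n}dx\,dy\,ds$, so
$$\kappa(s')\,dx'\,dy'\,ds'=\chi(k)|k|^{-n-1}\,\kappa(s)\,dx\,dy\,ds.$$
As $\chi$ is real-valued, we also have
$$T_gf(x)\overline{T_gf(y)}=\chi(k)|k|^{-n-1}f(x')\overline{f(y')}.$$
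Hence $E_\varepsilon(T_gf,1)=E_\varepsilon(f,\lambda)$, where $\lambda(x',y')=j(x',g^{-1})j(y',g^{-1})=1/k$. Let $\varepsilon\to0$ and apply Lemma 5 to both sides. ∎

**End of the proof of Theorem A.** By Lemmas 4 and 6, there is a unique isometry $\tau(g)$ of $L^2(C)$ with
$$\tau(g)Rf=RT_gf\qquad\text{for } f\in C_c^\infty(\Omega_{g^{-1}}).$$
Let $f\in C_c^\infty(\Omega_{g'^{-1}}\cap\Omega_{(gg')^{-1}})$. By (1), $T_{g'}f$ is supported in $\Omega_{g^{-1}}$ and $T_gT_{g'}f=T_{gg'}f$. By Lemma 4, $\tau(g)\tau(g')=\tau(gg')$. Since $\tau(1)=1$, each $\tau(g)$ is unitary.

On $P_1$ we have
$$T_{u(v)}f(x)=f(x+v),\qquad T_{m(a,h)}f(x)=\chi(a)|a|^{-n-1}f(a^{-1}xh).$$
The Fourier transforms of these functions are $\psi(\langle v,\xi\rangle)\hat f(\xi)$ and $\chi(a)|a|^{n-1}\hat f(a\xi h)$. So $\tau$ extends $\rho|_{P_1}$. ∎

## 5. Vector spaces

Let $g\in\mathrm{GL}_d(F)$, let $b$ be a symmetric $d\times d$ matrix, and let $v,v'\in F^d$ and $t\in F$. Define unitary operators on $L^2(F^d)$ by
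$$
\begin{gathered}
D_gf(x)=|\det g|^{1/2}f(xg),\qquad N_bf(x)=\psi(\tfrac12\,xb\cdot x)f(x),\qquad \Phi f(y)=\int f(x)\psi(x\cdot y)\,dx,\\
H(v,v',t)f(x)=\psi(t+x\cdot v'+\tfrac12\,v\cdot v')f(x+v).
\end{gathered}
$$
The two modulation groups of [G, Theorem 1.2] are
$$\Psi_{\mathrm{id}}=\langle\Phi,\ D_g,\ H(0,v',0)\rangle,\qquad\Psi_{\mathrm{Sym}^2}=\langle\Phi,\ D_g,\ N_b\rangle,$$
with $g$, $v'$ and $b$ varying. A different perfect pairing changes $\Phi$ by some $D_g$ and gives the same groups.

Let $\mathrm{Mp}$ be the metaplectic extension of $\mathrm{Sp}_{2d}(F)$ by $\mu_8$. The Heisenberg–Weil representation $\omega$ of $\mathrm{Heis}\rtimes\mathrm{Mp}$ is given on generators as follows. The Heisenberg group acts by $H$. The standard lift $P_S$ of the Siegel parabolic acts by the operators $N_bD_g$, the standard Weyl element $w_S$ acts by $\Phi$, and $z\in\mu_8$ acts by the scalar $z$.

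**Theorem B.**

1. $\Psi_{\mathrm{id}}=\omega\big(\mathrm{Heis}\rtimes\langle w_S,\mathrm{GL}_d(F)\rangle\big)$.
2. *$\Psi_{\mathrm{Sym}^2}=\omega(\mathrm{Mp}')$, where $\mathrm{Mp}'=\langle w_S,P_S\rangle$, and $\mathrm{Mp}'$ maps onto $\mathrm{Sp}_{2d}(F)$.*
3. *The kernel of $\mathrm{Mp}'\to\mathrm{Sp}_{2d}(F)$ is the group $\Gamma\subset\mu_8$ generated by the Weil indices $\gamma(b)$ of the invertible symmetric $d\times d$ matrices.*

Parts 1 and 2 are the result of [G]. They are nearly formal, and our proof differs only in avoiding the Borel–Tits theorem. Part 3 is a supplement, proved by Weil's method of generic elements [W1].

*Proof.* (1) We have $\Phi^{-1}H(0,v,0)\Phi=H(-v,0,0)$. The commutator of $H(v,0,0)$ and $H(0,v',0)$ is the scalar $\psi(v\cdot v')$. So $\Psi_{\mathrm{id}}$ contains $\omega(\mathrm{Heis})$, and each side contains the generators of the other.

(2) The groups $\Psi_{\mathrm{Sym}^2}$ and $\omega(\mathrm{Mp}')$ have the same generators. For surjectivity we repeat the proof of Lemma 1, working in $\mathrm{Sp}_{2d}(F)$. Let $\Lambda$ be the Lagrangian with stabilizer $P_S$. The Lagrangians transverse to $\Lambda$ are the $\Lambda w_Su$ with $u$ in the unipotent radical of $P_S$.

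Given $g\in\mathrm{Sp}_{2d}(F)$, choose a Lagrangian $\Lambda w_Su$ transverse to both $\Lambda$ and $\Lambda g^{-1}$. Then $\Lambda w_Sug=\Lambda w_Su'$ for some $u'$, so $g\in u^{-1}w_S^{-1}P_S\,w_Su'$.

(3) An element of $\mathrm{Mp}$ that acts by a scalar commutes with $\omega(\mathrm{Heis})$, so it lies in $\mu_8$. The kernel is therefore the group of scalars in $\Psi_{\mathrm{Sym}^2}$.

For invertible $b$, put $c=-b^{-1}$. Weil's formula [W1] says that the Fourier transform of $\psi(\frac12xb\cdot x)$ is $\gamma(b)|\det b|^{-1/2}\psi(\frac12yc\cdot y)$. With $S_b=\Phi N_b$, we obtain
$$S_bN_{b'}=S_{b+b'},\qquad S_bD_g=D_{g^{-\mathsf T}}S_{g^{-1}bg^{-\mathsf T}},\qquad S_b\Phi=\gamma(b)N_cD_cS_c.$$
The last identity shows that $\Gamma\subset\Psi_{\mathrm{Sym}^2}$.

Conversely, since $\Phi^4=1$, each $A\in\Psi_{\mathrm{Sym}^2}$ is a product of operators $N_{b'}$, $D_g$ and $\Phi$. The three identities transform $b$ birationally. For $b$ outside a hypersurface we can therefore apply them repeatedly, which gives
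$$S_bA=z\,N_{b_1}D_gS_{b_2}\qquad\text{with } z\in\Gamma.$$
If $A$ is a scalar, comparing the continuous integral kernels at $(0,0)$ gives $A=z|\det g|^{1/2}$. Since $A$ is unitary, $A=z$. ∎
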